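\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\kk{\Bbbk}
\def\eps{\varepsilon}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\ket#1{\vert #1 \rangle}
\def\bra#1{\langle #1 \vert}
\def\sodd{\sum_{n\ \mathrm{odd}}}

\title[Fermionic formulas for $K$-theoretic $P$- and $Q$-functions]
{A short proof of the fermionic formulas for $K$-theoretic $P$- and $Q$-functions and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iwao's theorem that the $K$-theoretic Schur functions $GP_\lambda$, $GQ_\lambda$ and their duals $gq_\lambda$, $gp_\lambda$ are vacuum expectation values of $\beta$-deformed neutral fermions.
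We use only the definitions and the undeformed boson-fermion correspondence.
All four formulas come from the recursion that removes the first row of $\lambda$ in Ikeda-Naruse's definition.
A partial fraction expansion gives $GP_\lambda$ and $GQ_\lambda$, and one elementary orthogonality lemma gives both dual families together with their generating functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Ikeda and Naruse~\cite{IN} attached to every strict partition $\lambda=(\lambda_1>\dots>\lambda_r>0)$ two symmetric functions $GP_\lambda$ and $GQ_\lambda$, depending on a parameter $\beta$.
They describe the $K$-theoretic Schubert classes of the maximal isotropic Grassmannians, and at $\beta=0$ they become Schur's $P_\lambda$ and $Q_\lambda$.
Write
\[
x\oplus y=x+y+\beta xy,\qquad x\ominus y=\frac{x-y}{1+\beta y},\qquad \overline{x}=0\ominus x .
\]
The \textit{dual functions} $gq_\lambda$ and $gp_\lambda$ of Nakagawa and Naruse~\cite{NN16} are defined by the Cauchy identities
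\begin{equation}\label{eq:Cauchy}
\sum_{\lambda}GP_\lambda(x)gq_\lambda(y)=\sum_{\lambda}GQ_\lambda(x)gp_\lambda(y)=\prod_iK(x_i),
\qquad K(z):=\prod_j\frac{1-\overline{z}y_j}{1-zy_j},
\end{equation}
where $\lambda$ runs over strict partitions (see also \cite[Definition 1.2]{LM}).

Iwao realized all four families in the Fock space of neutral fermions.
The purpose of this paper is to give a simpler proof of his result.

\begin{thm}[{Iwao \cite[Theorem 1.1]{Iw23}}]\label{thm:main}
Let $\Omega$ and $\chi$ be the maps \eqref{eq:Omega}.
For every strict partition $\lambda$, the vectors \eqref{eq:vectors} satisfy
\[
GP_\lambda=\Omega(\ket{\lambda}_P),\quad
GQ_\lambda=\Omega(\ket{\lambda}_Q),\quad
gq_\lambda=\chi(\ket{\lambda}_q),\quad
gp_\lambda=\chi(\ket{\lambda}_p).
\]
\end{thm}

We treat the two dual pairs simultaneously, using a parameter $\eps\in\{0,1\}$ and the following notation.
\begin{center}
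\begin{tabular}{c|c|c|c}
$\eps$ & $G_\lambda$ & $g_\lambda$ & $c(z)$\\\hline
$0$ & $GP_\lambda$ & $gq_\lambda$ & $1$\\
$1$ & $GQ_\lambda$ & $gp_\lambda$ & $2+\beta z$
\end{tabular}
\end{center}

The definition of $G_\lambda$ amounts to a recursion \eqref{eq:rec} on the number of rows, and we use it twice.
First, each deformed fermion performs one step of the recursion, which gives the formula for $G_\lambda$.
Second, the recursion yields an explicit linear form $L_\lambda$ with $L_\lambda(G_\mu)=\delta_{\lambda,\mu}$.
For $\eps=0$ this relation reads
\[
[z_1^{\lambda_1}\cdots z_r^{\lambda_r}]\ GP_\mu(z_1,\dots,z_r)\prod_{i<j}\frac{z_i\ominus z_j}{z_i\oplus z_j}=\delta_{\lambda,\mu},
\]
where the bracket extracts a coefficient.
The case $\eps=1$ needs one more fact: a variable equal to $-2/\beta$ can be deleted from $GQ_\mu$.
Applying $L_\lambda$ to \eqref{eq:Cauchy} computes $g_\lambda$, and the answer is the normal ordered form of Iwao's product of operators.

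Section~\ref{sec:pre} recalls the classical boson-fermion correspondence and the definition of $G_\lambda$.
Section~\ref{sec:def} defines the objects in Theorem~\ref{thm:main}.
The first two identities are proved in Section~\ref{sec:G} and the last two in Section~\ref{sec:g}.

\subsection{Related works}

The deformed operators and the four vectors are due to Iwao~\cite{Iw22,Iw23}, and the formula for $GQ_\lambda$ first appeared in \cite{Iw22}.
The proof in \cite{Iw23} obtains $GP_\lambda$ and $GQ_\lambda$ from the commutation relations of \cite{Iw22}, Wick's theorem, a Pfaffian identity of \cite{IN}, and generating functions of Nakagawa and Naruse.
It then constructs a bilinear form compatible with $\Omega$ and $\chi$, and reaches $gq_\lambda$ and $gp_\lambda$ by two separate inductions in the Fock space.
We need no Pfaffians, no bilinear form, no anti-commutation relations between the deformed families, and no previously known generating function for $GP_\lambda$ or $GQ_\lambda$.
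Brahma, Ikeda, Iwao, and Yang~\cite{BIIY} recall Theorem~\ref{thm:main} and, within the same formalism, extend three of its four identities to factorial functions.
We do not consider the factorial case.
Lewis and Marberg~\cite{LM} proved formulas of a different kind for the dual functions, as sums over shifted plane partitions.

Several ideas below are borrowed.
The partial fraction step in Section~\ref{sec:G} is an operator version of Macdonald's argument for Hall-Littlewood functions \cite[III, (2.15)]{Mac}, which Naruse extended to formal group laws \cite[Lemma 4 and Theorem 9]{Na}.
Finding a dual basis by extracting a coefficient from a Cauchy kernel is classical for Schur functions.
The shape of $L_\lambda$ was suggested by the generating functions in \cite[\S 6]{Iw23}, of which the one for $gq_\lambda$ had been conjectured in \cite[Conjecture 5.3]{NN23}.
Like Iwao's inductions, ours compares $\lambda_1$ with $\mu_1$.
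To our knowledge, the direct proof of the orthogonality (Lemma~\ref{lemma:orth}) and the resulting route to Theorem~\ref{thm:main} are new.

\section{Preliminaries}\label{sec:pre}

We work over $\kk=\QQ(\beta)$. Sums marked ``$n$ odd'' run over $n=1,3,5,\dots$.

\subsection{Fock space}

The \textit{neutral fermions} $\phi_n$ ($n\in\ZZ$) obey $\phi_m\phi_n+\phi_n\phi_m=2(-1)^m\delta_{m+n,0}$.
They act on the \textit{Fock space} $\cF$, which is generated by a vector $\ket{0}$ with $\phi_n\ket{0}=0$ for $n<0$.
It has the basis $\phi_{n_1}\cdots\phi_{n_s}\ket{0}$ $(n_1>\dots>n_s\geq0)$, is graded by $n_1+\dots+n_s$, and splits as $\cF_{even}\oplus\cF_{odd}$ according to the parity of $s$.
The linear form $\bra{0}$ takes the coefficient of $\ket{0}$.
Let $\Gamma=\kk[p_1,p_3,\dots]$ with $\deg p_n=n$, and let $\widehat{\cF}$, $\widehat{\Gamma}$ be the completions with respect to degree.
Put
\[
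\phi(Z)=\sum_{n\in\ZZ}\phi_nZ^n,\qquad
b_m=\frac14\sum_{i\in\ZZ}(-1)^i\phi_{-i-m}\phi_i\quad(m\in 2\ZZ+1),\qquad
\cH=2\sodd\frac{p_n}{n}b_n .
\]
Let $q(Z)=\exp\bigl(2\sodd p_nZ^n/n\bigr)$, and let $\tau(a)$ be the substitution $p_n\mapsto p_n-a^n$.

We quote the classical boson-fermion correspondence of type $B$, in which $\beta$ plays no role.
(In the usual normalization the fermions are $\phi_n/\sqrt2$ and the variables are $t_n=2p_n/n$.)

\begin{thm}[{\cite{DJKM}, \cite[\S 6]{JM}, \cite{You}}]\label{thm:BF}
The map $\sigma:\cF\to\Gamma$, $\ket{v}\mapsto\bra{0}(1+\phi_0)e^{\cH}\ket{v}$, restricts to a graded isomorphism on each of $\cF_{even}$ and $\cF_{odd}$, and sends both $\ket{0}$ and $\phi_0\ket{0}$ to $1$.
It commutes with all $\phi_n$ and $b_m$ if these act on $\Gamma$ by
\[
\phi(Z)=q(Z)\,\tau(Z^{-1}),\qquad b_{-n}=p_n,\qquad b_n=\frac n2\frac{\partial}{\partial p_n}\qquad(n=1,3,5,\dots).
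\]
\end{thm}

We extend $\sigma$ degree by degree to $\widehat{\cF}\to\widehat{\Gamma}$.
Every computation with $q(Z)$ below is an instance of
\begin{equation}\label{eq:log}
\exp\Bigl(2\sodd\frac{a^n}{n}\Bigr)=\frac{1+a}{1-a}.
\end{equation}

\subsection{Ikeda-Naruse's definition}

For a strict partition $\lambda$ of length $r$ and $x=(x_1,\dots,x_N)$, the symmetric polynomial $G_\lambda(x)$ is defined in \cite[Definition 2.1]{IN} by
\begin{equation}\label{eq:IN}
G_\lambda(x)=\sum_{w\in S_N/S_{N-r}}
w\Biggl[\,\prod_{i=1}^r\Bigl(c(x_i)x_i^{\lambda_i}\prod_{j=i+1}^N\frac{x_i\oplus x_j}{x_i\ominus x_j}\Bigr)\Biggr].
\end{equation}
The sum has one term for each ordered choice of $r$ distinct variables, and is zero if $r>N$.
These polynomials are compatible with setting $x_N=0$, so they define a symmetric power series $G_\lambda$.
Its lowest component has degree $|\lambda|$ and equals $P_\lambda$ or $Q_\lambda$.

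Write $\lambda'=(\lambda_2,\dots,\lambda_r)$, and write $x\setminus x_k$ for the list $x$ with $x_k$ removed.
Sorting the terms of \eqref{eq:IN} by the first chosen variable gives, for $\lambda\neq\emptyset$,
\begin{equation}\label{eq:rec}
G_\lambda(x)=\sum_{k=1}^Nc(x_k)x_k^{\lambda_1}\,G_{\lambda'}(x\setminus x_k)\prod_{j\neq k}\frac{x_k\oplus x_j}{x_k\ominus x_j}.
\end{equation}
The scalar $t=-2/\beta$ satisfies
\begin{equation}\label{eq:t}
a\oplus t=a\ominus t=t-a .
\end{equation}

\begin{lemma}\label{lemma:one}
Let $\mu$ be a strict partition, with $\mu_1=0$ if $\mu=\emptyset$.
\begin{enumerate}
\item $G_\mu(z,x)$ has degree at most $\mu_1+\eps$ in the variable $z$.
\item If $\eps=1$, then $G_\mu(t,x)=G_\mu(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As rational functions of $z$, the factors $\frac{z\oplus x_j}{z\ominus x_j}$ and $\frac{x_j\oplus z}{x_j\ominus z}$ have degrees $0$ and $1$.
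So a term of \eqref{eq:IN} has degree $\mu_i+\eps+i-1$ if $z$ is the $i$-th chosen variable, and degree $\ell(\mu)$ if $z$ is not chosen.
Both numbers are at most $\mu_1+\eps$, as $\mu$ is strict.

(2) At $z=t$ the terms in which $z$ is chosen vanish, because $c(t)=0$.
By \eqref{eq:t}, the others become the terms of $G_\mu(x)$.
\end{proof}

\section{$\beta$-deformed operators and vectors}\label{sec:def}

This section recalls the definitions of \cite{Iw23} and transfers them to $\Gamma$.
Put $\tilde z=z/(1+\frac\beta2z)$. Replacing $z$ by $\overline{z}$ changes $\tilde z$ into $-\tilde z$.

\subsection{Fermion fields}

The four deformed fields are
\begin{align*}
\sum_m\phi^{(\beta)}_mu^{-m}&=\phi(1/\tilde u),&
\sum_m\Phi^{(\beta)}_mu^{-m}&=\frac{\phi(1/\tilde u)}{2+\beta u},\\
\sum_m\phi^{[\beta]}_mz^{m}&=\phi(\tilde z),&
\sum_m\Phi^{[\beta]}_mz^{m}&=\frac{\phi(\tilde z)}{2+\beta z},
\end{align*}
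where the coefficient of each $\phi_n$ is expanded in $\kk((u))$ or $\kk((z))$.
The operators $\phi_m^{(\beta)}$, $\Phi_m^{(\beta)}$ involve only $\phi_n$ with $n\geq m$, so they act continuously on $\widehat\cF$ and $\widehat\Gamma$.
The operators $\phi_m^{[\beta]}$, $\Phi_m^{[\beta]}$ involve only $\phi_n$ with $n\leq m$, so they act on $\cF$ and $\Gamma$.
Put also
\[
\Theta=2\sodd\Bigl(\frac\beta2\Bigr)^n\frac{b_{-n}}{n},\qquad
\theta=2\sodd\Bigl(\frac\beta2\Bigr)^n\frac{b_{n}}{n}.
\]
By Theorem~\ref{thm:BF}, $e^\Theta$ acts on $\widehat\Gamma$ as multiplication by $q(\beta/2)$, and $e^{-\theta}$ acts on $\Gamma$ as $\tau(\beta/2)$.

\subsection{Boson-fermion correspondences}

Consider the substitutions
\[
\iota^{(\beta)}:p_n\mapsto\sum_j\tilde x_j^{\,n},\qquad
\iota^{[\beta]}:p_n\mapsto\sum_j\bigl((y_j+\tfrac\beta2)^n-(\tfrac\beta2)^n\bigr).
\]
They turn $\cH$ into the deformed Hamiltonians $\cH^{(\beta)}$ and $\cH^{[\beta]}$. We set
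\begin{equation}\label{eq:Omega}
\Omega=\bra{0}e^{\cH^{(\beta)}}=\iota^{(\beta)}\circ\sigma\ \text{ on }\widehat\cF_{even},\qquad
\chi=\bra{0}e^{\cH^{[\beta]}}=\iota^{[\beta]}\circ\sigma\ \text{ on }\cF_{even}.
\end{equation}
From \eqref{eq:log} we get
\begin{equation}\label{eq:iota}
\iota^{(\beta)}q(Z)=\prod_j\frac{1+x_j(Z+\frac\beta2)}{1-x_j(Z-\frac\beta2)},\qquad
\iota^{[\beta]}q(\tilde z)=\prod_j\frac{1+\beta z+zy_j}{(1-zy_j)(1+\beta z)}=K(z).
\end{equation}

\begin{rem}
In \cite[\S 3.2]{Iw23} the Hamiltonians are introduced as the result of replacing $Z^k$ by $b_k$ in $\sum_{n\geq1}p_n(A^n-B^n)/n$, where $p_n$ is the power sum in $x$ or $y$.
Here $(A,B)=(Z-\frac\beta2,-Z-\frac\beta2)$ for $\cH^{(\beta)}$, and $(A,B)=(z,\overline z)$ with $Z=\tilde z$ for $\cH^{[\beta]}$.
Taking logarithms in \eqref{eq:iota} shows that the definitions agree.
\end{rem}

\subsection{The four vectors}

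Let $\lambda$ be a strict partition of length $r$, and let $\rho\in\{0,1\}$ be the parity of $r$.
Abbreviate $\Psi_m=\Phi_m^{[\beta]}-\frac12(-\frac\beta2)^m$, and let $\pi_e$ be the projection onto $\cF_{even}$.
Iwao's vectors are
\begin{equation}\label{eq:vectors}
\begin{aligned}
\ket{\lambda}_P&=\Phi^{(\beta)}_{\lambda_1}e^\Theta\cdots\Phi^{(\beta)}_{\lambda_r}e^\Theta\,\bigl(\phi_0^{(\beta)}e^\Theta\bigr)^\rho\ket{0},\\
\ket{\lambda}_Q&=\phi^{(\beta)}_{\lambda_1}e^\Theta\cdots\phi^{(\beta)}_{\lambda_r}e^\Theta\,\bigl(\phi_0^{(\beta)}e^\Theta\bigr)^\rho\ket{0},\\
\ket{\lambda}_q&=\phi^{[\beta]}_{\lambda_1}e^{-\theta}\cdots\phi^{[\beta]}_{\lambda_r}e^{-\theta}\,\bigl(\phi_0^{[\beta]}e^{-\theta}\bigr)^\rho\ket{0},\\
\ket{\lambda}_p&=\pi_e\bigl(\Psi_{\lambda_1}e^{-\theta}\cdots\Psi_{\lambda_r}e^{-\theta}\,(1+\phi_0)\ket{0}\bigr).
\end{aligned}
\end{equation}
(The last $e^{-\theta}$ in $\ket{\lambda}_p$ acts trivially and is omitted in \cite{Iw23}.)
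To handle both values of $\eps$ at once, define operators $R_m$ and $V_m$ by
\[
\sum_mR_mu^{-m}=\frac{c(u)}{2+\beta u}\,\phi(1/\tilde u)\,e^\Theta,\qquad
V(z)=\sum_mV_mz^m=\frac{\phi(\tilde z)-\eps}{c(z)}\,e^{-\theta}.
\]
For $m\geq1$, the pair $(R_m,V_m)$ is $(\Phi_m^{(\beta)}e^\Theta,\phi_m^{[\beta]}e^{-\theta})$ if $\eps=0$, and $(\phi_m^{(\beta)}e^\Theta,\Psi_me^{-\theta})$ if $\eps=1$.
The parity corrections in \eqref{eq:vectors} disappear under $\sigma$:

\begin{lemma}\label{lemma:parity}
The map $\sigma$ sends $\ket{\lambda}_P$ (for $\eps=0$) and $\ket{\lambda}_Q$ (for $\eps=1$) to $R_{\lambda_1}\cdots R_{\lambda_r}1$.
It sends $\ket{\lambda}_q$ (for $\eps=0$) and $\ket{\lambda}_p$ (for $\eps=1$) to $V_{\lambda_1}\cdots V_{\lambda_r}1$.
\end{lemma}

\begin{proof}
We have $\phi(Z)1=q(Z)$.
Hence $\phi_0^{(\beta)}=\sum_{n\geq0}(\beta/2)^n\phi_n$ sends $1$ to $q(\beta/2)=e^\Theta1$.
The relations among the $\phi_n$ give $(\phi_0^{(\beta)})^2=1$, so $\phi_0^{(\beta)}e^\Theta1=1$.
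Also $\phi_0^{[\beta]}e^{-\theta}1=[z^0]\,q(\tilde z)=1$.
This settles the first three vectors.
For the fourth, write $V_{\lambda_1}\cdots V_{\lambda_r}=X_0+X_1$, where $X_0$ preserves parity and $X_1$ reverses it.
Then $\ket{\lambda}_p=X_0\ket{0}+X_1\phi_0\ket{0}$, and its image is $(X_0+X_1)1$.
\end{proof}

\section{The functions $GP_\lambda$ and $GQ_\lambda$}\label{sec:G}

By \eqref{eq:Omega} and Lemma~\ref{lemma:parity}, the first two identities of Theorem~\ref{thm:main} take the following form.

\begin{thm}\label{thm:G}
For every strict partition $\lambda$, we have $G_\lambda=\iota^{(\beta)}(R_{\lambda_1}\cdots R_{\lambda_r}1)$.
\end{thm}

\begin{proof}
Let $f\in\widehat\Gamma$, $F=\iota^{(\beta)}f$, and $x=(x_1,\dots,x_N)$ with $N\geq1$.
Adjoining the variable $\overline u$ to $x$ adds $-\tilde u^n$ to $\iota^{(\beta)}p_n$ for each odd $n$. Therefore
\begin{equation}\label{eq:cancel}
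\iota^{(\beta)}\bigl(\tau(\tilde u)f\bigr)=F(\overline u,x),\qquad F(\overline{x_k},x)=F(x\setminus x_k).
\end{equation}
By Theorem~\ref{thm:BF} and continuity, $\phi(1/\tilde u)e^\Theta f=q(1/\tilde u)\cdot\tau(\tilde u)\bigl(q(\beta/2)f\bigr)$.
By \eqref{eq:iota}, $\iota^{(\beta)}$ sends $q(1/\tilde u)$ to $\prod_j\frac{u\oplus x_j}{u-x_j}$ and $q(\beta/2)$ to $\prod_j(1+\beta x_j)$.
Since $1+\beta\overline u=(1+\beta u)^{-1}$, we obtain
\[
\iota^{(\beta)}(R_mf)=[u^{-1}]\frac{h(u)}{\prod_j(u-x_j)},\qquad
h(u)=\frac{u^{m-1}c(u)F(\overline u,x)}{(2+\beta u)(1+\beta u)}\prod_j(u\oplus x_j)(1+\beta x_j),
\]
with the expansion taken in $\kk((u))[[x]]$.

Let $m\geq1$. Then $h(u)\in\kk[[u,x]]$, and so $[u^{-1}]\frac{h(u)}{u-x_k}=h(x_k)$.
Expand $1/\prod_j(u-x_j)$ in partial fractions. Using \eqref{eq:cancel} and $x_k\oplus x_k=x_k(2+\beta x_k)$, we find
\[
\iota^{(\beta)}(R_mf)=\sum_{k=1}^N\frac{h(x_k)}{\prod_{j\neq k}(x_k-x_j)}
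=\sum_{k=1}^Nc(x_k)x_k^m\,F(x\setminus x_k)\prod_{j\neq k}\frac{x_k\oplus x_j}{x_k\ominus x_j}.
\]
This is the recursion \eqref{eq:rec}. As $G_\emptyset=1$, the theorem follows by induction on $r$.
\end{proof}

\section{The functions $gq_\lambda$ and $gp_\lambda$}\label{sec:g}

\subsection{Fermionic presentation}

By \eqref{eq:Omega} and Lemma~\ref{lemma:parity}, it remains to prove the following.

\begin{thm}\label{thm:g}
For every strict partition $\lambda$, we have $g_\lambda=\iota^{[\beta]}(V_{\lambda_1}\cdots V_{\lambda_r}1)$.
\end{thm}

For $S\subset\{1,\dots,r\}$, let $z_S=(z_j)_{j\in S}$ and
\[
\Delta_S=\prod_{j\in S}(1+\beta z_j)^{1-j}\prod_{\substack{i,j\in S\\ i<j}}\frac{z_i-z_j}{z_i\oplus z_j}.
\]
We expand rational functions in $\kk((z_1))\cdots((z_r))$. Thus, for $i<j$,
\begin{equation}\label{eq:expand}
\frac{z_i-z_j}{z_i\oplus z_j}=\frac{1-z_j/z_i}{1+z_j/z_i+\beta z_j}\in\kk[z_i^{-1}][[z_j]].
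\end{equation}
For a symmetric function $F$, define
\begin{equation}\label{eq:L}
L_\lambda(F)=[z_1^{\lambda_1}\cdots z_r^{\lambda_r}]\ \frac{1}{c(z_1)\cdots c(z_r)}\sum_{S\subset\{1,\dots,r\}}(-\eps)^{r-|S|}\Delta_S\,F(z_S).
\end{equation}
Here $0^0=1$, so only $S=\{1,\dots,r\}$ occurs when $\eps=0$.
Every monomial of $\Delta_S/\prod_ic(z_i)$ has total degree at least $0$.
Hence $L_\lambda$ kills the components of $F$ of degree greater than $|\lambda|$, and it may be applied to \eqref{eq:Cauchy} term by term.

\begin{lemma}[Orthogonality]\label{lemma:orth}
For all strict partitions $\lambda$ and $\mu$, we have $L_\lambda(G_\mu)=\delta_{\lambda,\mu}$.
\end{lemma}

\begin{proof}
We use induction on $r=\ell(\lambda)$.
The form $L_\emptyset$ takes the constant term, so the case $r=0$ is clear. Let $r>0$.

(i) Suppose $\lambda_1\leq\mu_1$.
Expand $G_\mu(z_S)$ by \eqref{eq:rec}.
In the term indexed by $k\in S$, the product over $j\neq k$ cancels the factors of $\Delta_S$ that link $z_k$ to other variables:
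\[
\Delta_SG_\mu(z_S)=\sum_{k\in S}\pm\,\frac{c(z_k)z_k^{\mu_1}}{(1+\beta z_k)^{k-1}}\cdot
G_{\mu'}(z_{S\setminus k})\,\Delta_{S\setminus k}\prod_{j\in S\setminus k}(1+\beta z_j).
\]
The sign is $(-1)^{\#\{j\in S\,:\,j<k\}}$.
After division by $\prod_ic(z_i)$, the $k$-th term contains $z_k$ only with exponents at least $\mu_1$.
For $k>1$ we have $\lambda_k<\mu_1$, so this term contributes nothing to \eqref{eq:L}.
For $k=1$ the sign is $+$, and $\Delta_{S\setminus1}\prod_{j\in S\setminus1}(1+\beta z_j)$ is the factor $\Delta$ attached to $S\setminus 1$ when the list of variables is $z_2,\dots,z_r$.
Therefore
\[
L_\lambda(G_\mu)=\delta_{\lambda_1,\mu_1}L_{\lambda'}(G_{\mu'})=\delta_{\lambda,\mu}.
\]

(ii) Suppose $\lambda_1>\mu_1$; this includes $\mu=\emptyset$.
For $T\subset\{2,\dots,r\}$, the terms $S=T\cup\{1\}$ and $S=T$ of \eqref{eq:L} add up to $E(z_1)/c(z_1)$ times a series free of $z_1$, where
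\[
E(z)=G_\mu(z,z_T)\prod_{j\in T}\frac{z-z_j}{z\oplus z_j}-\eps\,G_\mu(z_T).
\]
By Lemma~\ref{lemma:one}\,(1) and \eqref{eq:expand}, $E(z)$ is a power series in $z_T$ whose coefficients are Laurent polynomials in $z$ of degree at most $\mu_1+\eps$.
If $\eps=1$, then $E(t)=0$ by Lemma~\ref{lemma:one}\,(2) and \eqref{eq:t}, so each of these Laurent polynomials is divisible by $c(z)=\beta(z-t)$.
For either value of $\eps$, then, $E(z)/c(z)$ contains no power of $z$ above $z^{\mu_1}$.
Hence $L_\lambda(G_\mu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}]
Apply $L_\lambda$ to \eqref{eq:Cauchy} in the variables $x$. Lemma~\ref{lemma:orth} gives
\begin{equation}\label{eq:gL}
g_\lambda=L_\lambda\Bigl(\prod_iK(x_i)\Bigr).
\end{equation}
On $\Gamma$ we have $c(z)V(z)=\bigl(q(\tilde z)\tau(1/\tilde z)-\eps\bigr)\tau(\beta/2)$.
By \eqref{eq:log}, the ring homomorphisms $\tau(\beta/2)$ and $\tau(1/\tilde z)$ multiply $q(\tilde w)$ by
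\[
\frac{1-\frac\beta2\tilde w}{1+\frac\beta2\tilde w}=\frac1{1+\beta w}
\qquad\text{and}\qquad
\frac{\tilde z-\tilde w}{\tilde z+\tilde w}=\frac{z-w}{z\oplus w},
\]
respectively, both expanded in powers of $w$.
Multiply out $V(z_1)\cdots V(z_r)1$, and let $S$ be the set of indices $j$ at which $q(\tilde z_j)\tau(1/\tilde z_j)$ is chosen rather than $-\eps$.
The substitutions standing to the left of $q(\tilde z_j)$ are $j-1$ copies of $\tau(\beta/2)$ and the $\tau(1/\tilde z_i)$ with $i\in S$, $i<j$. Hence
\[
V(z_1)\cdots V(z_r)1=\frac1{c(z_1)\cdots c(z_r)}\sum_S(-\eps)^{r-|S|}\Delta_S\prod_{j\in S}q(\tilde z_j).
\]
By \eqref{eq:iota}, $\iota^{[\beta]}$ replaces $q(\tilde z_j)$ by $K(z_j)$.
The coefficient of $z_1^{\lambda_1}\cdots z_r^{\lambda_r}$ then becomes the right-hand side of \eqref{eq:gL}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
The existence of the expansions \eqref{eq:Cauchy} is part of the definition of the dual functions, but it also follows from the above.
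By \eqref{eq:iota}, the kernel $\prod_iK(x_i)$ is a power series in the $\iota^{(\beta)}p_n=p_n(x)+\cdots$ with $n$ odd.
By Theorem~\ref{thm:G}, so is every $G_\mu$.
The lowest components of the $G_\mu$ form a basis of $\Gamma$ \cite[III.8]{Mac}, so the kernel can be expanded in the $G_\mu$ one degree at a time.
Uniqueness follows from Lemma~\ref{lemma:orth}.
\end{rem}

\subsection{Generating functions}

Writing out \eqref{eq:gL} for $\eps=0$ and $\eps=1$ recovers the generating functions of \cite[\S 6]{Iw23}, with the order of expansion used in \cite{BIIY}.
The first is the formula conjectured by Nakagawa and Naruse.
Their derivation from \eqref{eq:Cauchy} uses only Lemmas~\ref{lemma:one} and~\ref{lemma:orth}, and so involves no fermions.

\begin{cor}
For a strict partition $\lambda$ of length $r$, we have
\begin{align*}
gq_\lambda&=[z_1^{\lambda_1}\cdots z_r^{\lambda_r}]\ \prod_{i=1}^rK(z_i)\prod_{1\leq i<j\leq r}\frac{z_i\ominus z_j}{z_i\oplus z_j},\\
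gp_\lambda&=[z_1^{\lambda_1}\cdots z_r^{\lambda_r}]\ \prod_{i=1}^r\frac1{2+\beta z_i}\sum_{S\subset\{1,\dots,r\}}(-1)^{r-|S|}\Delta_S\prod_{j\in S}K(z_j).
\end{align*}
\end{cor}

\end{document}
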